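# Squares and mirrors: a short proof of the metallic-ratio theorem for the 2n-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kajihara, Kin and Shibayama proved that a family of periodic solutions of the planar $2n$-body problem has pseudo-Anosov braids whose stretch factors are powers of metallic ratios. We give a short proof that includes the existence of the solutions. Up to a rotation, the braid is a product of two shears of a sphere made of $2n$ squares. Collisions are excluded by one test path and by pushing the minimizer off a mirror. As a by-product, we prove the authors' conjecture that the braid types are pairwise distinct.

## 1. Statement and background

Fix integers $n\ge2$ and $1\le p\le n/2$, and put
$$d=\gcd(n,p),\qquad \zeta=e^{i\pi/n},\qquad \omega=\zeta^2,\qquad \mathfrak s_k=\tfrac12\big(k+\sqrt{k^2+4}\big).$$
A pair $(z,w)\in\mathbb C^2$ describes $2n$ unit masses, indexed by $k\in\mathbb Z/2n$, that form two regular $n$-gons:
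$$x_k=\zeta^kz\quad(k\text{ even}),\qquad x_k=\zeta^kw\quad(k\text{ odd}).\tag{1}$$
We consider the $H^1$ motions satisfying
$$w(t)=z(-t),\qquad z(t+2)=\omega^pz(t).\tag{2}$$
They have period $T=2n/d$, and the set of positions has period $2$. This is the symmetry class $\Lambda^G_{n,p}$ of [KKS, §2.1], with the indices shifted by one. Other periods are obtained by Kepler scaling.

**Theorem.** *The Newtonian action attains its minimum among the motions (1)–(2). Every minimizer is a collision-free solution of the $2n$-body problem with minimal period $T$. Its braid type $Y_{n,p}$ over $[0,2]$ is pseudo-Anosov with stretch factor $\mathfrak s_{2p}^{\,2}$. Its braid type $X_{n,p}$ over $[0,T]$ is pseudo-Anosov with stretch factor $\mathfrak s_{2p}^{\,2n/d}$.*

The solutions studied in [KKS] are these minimizers, so the statement contains both main theorems of that paper (Theorems 1.4 and 1.5 of the arXiv version).

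### The previous proof

The only proof I know has three layers.

1. Shibayama [S] obtains collision-free minimizers from the theory of Ferrario and Terracini [FT]. That theory rests on collision asymptotics, blow-up, and an extension of Marchal's averaging argument. Some of the orbits appeared earlier, in [C] and [FT].
2. Further variational arguments [S, Propositions 5 and 6] locate the orbit on the shape sphere.
3. Kajihara, Kin and Shibayama [KKS] take the known pseudo-Anosov $3$-braid $\sigma_1^{2p}\sigma_2^{-2p}$, lift it to a branched cover, and fill in a puncture. They identify the result with a word in the braid group, and match that word with the orbit.

### What is new

Section 2 replaces the third layer. It reads the pseudo-Anosov map directly from the motion, with no braid words, branched covers or theory of $3$-braids.

Section 3 replaces the first two layers, which [KKS] cites. It needs no asymptotics, blow-up or averaging over perturbations. Its main device is the substitution
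$$u_j\mapsto\sqrt{u_j^2+\varepsilon\phi^2}$$
in a coordinate normal to a mirror of the problem. For $\varepsilon>0$ this excludes all partial collisions at once. For $\varepsilon=0$ it locates the orbit on the shape sphere.

No result of [KKS], [S] or [FT] is used. Section 4, which the Theorem does not need, proves the conjecture stated in [KKS, §1].

Several ideas are borrowed. Shearing a surface made of squares is Thurston's construction [T]. For $p=1$, the two shear matrices appear in Finn and Thiffeault's work on stirring [FiT]. The collision bound in Step 1 is a form of Gordon's estimate [G], which we reprove. Test paths and reflections in shape space go back to Chenciner and Montgomery [CM], and the reduction to shape space for this problem is in [S].

### Conventions and two textbook facts

Suppose a finite set $P\subset\mathbb C$ moves without collisions and returns to itself. Extend the motion to an isotopy of the sphere $\hat{\mathbb C}$ that starts at the identity and fixes $\infty$. The *braid type* is the conjugacy class of the final map in the mapping class group of $(\hat{\mathbb C},P,\infty)$.

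We use two standard facts from [FM].

**(A)** Two homeomorphisms of a closed annulus are isotopic relative to the boundary if they have lifts to the universal cover that agree on its two edges. This is the computation of the mapping class group of the annulus.

**(B)** Give the marked sphere a flat structure with transition maps $v\mapsto\pm v+\text{const}$, in which cone angle $\pi$ occurs only at marked points. An affine automorphism whose derivative has eigenvalues $\lambda,\lambda^{-1}$ up to sign, with $\lambda>1$, is pseudo-Anosov with stretch factor $\lambda$. This is the definition: the eigendirections give the two measured foliations.

## 2. The braid

**Proposition.** *Let $a\neq0$ be an integer, let $z,w:[0,2]\to\mathbb C\setminus\{0\}$ be smooth, and put $q=z/w$. Suppose that:*

- *a continuous branch of $\log q$ equals $2\pi i\,at/n$ at $t=0,1,2$;*
- *$|q|>1$ on one of the intervals $(0,1)$, $(1,2)$, and $|q|<1$ on the other;*
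- *$w(2)/w(0)$ is a power of $\omega$.*

*Then the braid traced by (1) is pseudo-Anosov with stretch factor $\mathfrak s_{2|a|}^{\,2}$.*

**Proof.** *The squares.* The rays from $0$ to $\infty$ through the points of $P=\{\zeta^k\}$ cut $\hat{\mathbb C}$ into $2n$ sectors
$$S_k=\{k\pi/n\le\arg x\le(k+1)\pi/n\}.$$
Identify $S_0$ with the unit square, sending $0,1,\infty,\zeta$ to $(0,0),(1,0),(1,1),(0,1)$. Transport this identification to the other sectors by reflection in the rays.

The sphere is now flat, with cone angle $\pi$ at the points of $P$ and $n\pi\ge2\pi$ at $0$ and $\infty$. Rotation by $\omega$ is affine with derivative $\pm I$. The vertical sides of the squares form two disjoint stars, and so do the horizontal sides:

| | even star ($k$ even) | odd star ($k$ odd) |
|---|---|---|
| vertical | $\bigcup\,[\zeta^k,\infty]$ | $\bigcup\,[0,\zeta^k]$ |
| horizontal | $\bigcup\,[0,\zeta^k]$ | $\bigcup\,[\zeta^k,\infty]$ |

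*The shears.* Cutting along the vertical stars leaves an annulus. Its universal cover is the strip $[0,1]\times\mathbb R$, in which $S_k=[0,1]\times[k,k+1]$ and the even star is the right edge. Define
$$V(X,Y)=(X,\;Y+2aX).$$
Cutting along the horizontal stars instead gives the strip $\mathbb R\times[0,1]$, in which $S_k=[-k,1-k]\times[0,1]$ and the even star is the bottom edge. Define
$$H(X,Y)=(X-2a(1-Y),\;Y).$$
Each shear is the identity on its odd star and the rotation $\omega^a$ on its even star. It therefore respects the gluing and defines an affine automorphism of the sphere.

*The motion.* We may assume $z(0)=w(0)=1$. Divide all positions by $w(t)$. The odd bodies are then at rest, the even bodies are at $q(t)\zeta^k$, and the set of positions is $P$ at $t=0,1,2$.

On the interval where $|q|>1$, use the vertical stars. On the other interval, use the horizontal stars. In both cases, $q(t)\cdot(\text{even star})$ never meets the odd star: they lie on opposite sides of the unit circle, and their tips are distinct.

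Cut off the vector field $(\dot q/q)\,x$ so that it is unchanged near the moving even star and vanishes near the odd star. Its flow over the interval extends the motion of the bodies and fixes $0$ and $\infty$. Points near the odd star stay fixed. Points near the even star end up rotated, and their argument has changed by $2\pi a/n$, that is, by $2a$ sectors.

The final map therefore has a lift that agrees with the corresponding shear on both edges of the strip. By (A), it is isotopic to that shear relative to the stars, which contain all the marked points.

Undoing the division by $w$, the braid is represented by $RHV$ or $RVH$, where $R$ is multiplication by $w(2)$, a power of $\omega$. Up to sign and conjugacy, the derivative is
$$\begin{pmatrix}1&2a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\2a&1\end{pmatrix}=\begin{pmatrix}2a&1\\1&0\end{pmatrix}^{2}.$$
Its eigenvalues are $\big(a\pm\sqrt{a^2+1}\big)^2$, and the larger is $\mathfrak s_{2|a|}^{\,2}$. Now apply (B). ∎

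## 3. The orbit: proof of the Theorem

Restriction to $[0,1]$ identifies the motions (2) with
$$\Omega=\{y=(z,w)\in H^1([0,1],\mathbb C^2):\ z(0)=w(0),\ z(1)=\omega^pw(1)\}.$$
The Newtonian action over one period is $nT\,A(y)$, where
$$A(y)=\int_0^1\Big(\tfrac12|\dot y|^2+U(y)\Big)dt,\qquad U(z,w)=\frac c{|z|}+\frac c{|w|}+\sum_{\eta^n=-1}\frac1{|z-\eta w|},$$
and $c=\frac12\sum_{k=1}^{n-1}|1-\omega^k|^{-1}$. From now on, $\eta$ runs over the roots of $\eta^n=-1$.

The complex lines $z=w$ and $z=\omega^pw$ meet only at $0$. Hence $|y(0)|\le C|y(1)-y(0)|\le C\|\dot y\|_{L^2}$ on $\Omega$, so $A$ is coercive. It is weakly lower semicontinuous by Fatou's lemma, and finite on the test path of Step 1. Thus a minimizer exists.

**Shape space.** The Hopf map
$$u=(u_1,u_2,u_3)=\big(|z|^2-|w|^2,\ 2\operatorname{Re}z\bar w,\ 2\operatorname{Im}z\bar w\big)$$
satisfies $|u|=|y|^2$. Where $y\ne0$,
$$|\dot y|^2=\frac{|\dot u|^2}{4|u|}+\frac{J^2}{|u|},\qquad J=\operatorname{Im}(\bar z\dot z+\bar w\dot w).\tag{3}$$
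Every $H^1$ path in $\mathbb R^3\setminus\{0\}$ has a lift with $J=0$: multiply any $H^1$ lift by $e^{i\alpha}$, where $\dot\alpha=-J/|u|$.

Write $\mathbb R^3=\mathbb R\times\mathbb C$. A lift belongs to $\Omega$ exactly when $u(0)$ and $u(1)$ lie on the rays through $(0,1)$ and $(0,\omega^p)$, respectively.

### Step 1. A minimizer has no total collision

*Lower bound.* The mean square of $|z|,|w|$ is $|y|^2/2$. The mean square of the $n$ numbers $|z-\eta w|$ is $|y|^2$. By Jensen's inequality,
$$U\ge m/|y|,\qquad m=2\sqrt2\,c+n.$$
Suppose $A(y)<\infty$ and $\rho=|y|$ vanishes somewhere, and let $M=\max\rho$. Then
$$\tfrac12\dot\rho^2+\frac m\rho\ \ge\ \frac mM+|\dot\rho|\sqrt{2m\Big(\frac1\rho-\frac1M\Big)}.$$
Since $\rho$ takes every value in $[0,M]$, integration and the AM–GM inequality give
$$A(y)\ \ge\ \frac mM+\pi\sqrt{\frac{mM}2}\ \ge\ \tfrac32(\pi m)^{2/3}.\tag{4}$$

*Test path.* Let $q$ follow the curve $\gamma$ that runs radially from $1$ to $1/4$, then along a circular arc of angle $2\pi p/n\le\pi$ to $\omega^p/4$, then radially to $\omega^p$. Put $r=|q|$. Parametrize $\gamma$ on $[0,1]$ so that $|\dot q|/(1+r^2)$ is a constant $\ell$.

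For a constant $\rho>0$, lift the path $u=\rho^2(r^2-1,\,2q)/(1+r^2)$ with $J=0$. The lift lies in $\Omega$ and has $z/w=q$, $|y|=\rho$ and $|\dot y|=\rho\ell$. Its action is
$$\tfrac12(\rho\ell)^2+\frac W{\rho\ell},\qquad W=\int_\gamma\frac{U(q,1)}{\sqrt{1+r^2}}\,|dq|.$$
For $\rho\ell=W^{1/3}$ this equals $\frac32W^{2/3}$. By (4), it suffices to show that $W<\pi m$.

Since $1+r\le\sqrt{2(1+r^2)}$, the first two terms of $U$ contribute to $W$ at most
$$\sqrt2\,c\int_\gamma\frac{|dq|}r\le\sqrt2\,c\,(2\log4+\pi)<2\sqrt2\,c\,\pi .$$
For the remaining terms, the geometric series gives, for $r<1$,
$$\frac1n\sum_\eta\frac{1-r^2}{|q-\eta|^2}=\frac1n\sum_\eta\operatorname{Re}\frac{\eta+q}{\eta-q}=\operatorname{Re}\frac{1-q^n}{1+q^n}=:K.$$
On the radial segments $q^n>0$, so $K\le1$. On the arc $|q^n|\le1/16$, so $K\le17/15$. By Cauchy–Schwarz, these terms contribute at most
$$n\int_\gamma\sqrt{\frac K{1-r^4}}\,|dq|\le n\Big(2\int_{1/4}^1\frac{dr}{\sqrt{1-r^4}}+\frac{16}{15}\cdot\frac\pi4\Big)<n\,(2.63-0.5+0.84)<n\pi .$$
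Here we used the lemniscate constant $2\int_0^1(1-r^4)^{-1/2}dr=2.622\ldots$. Adding the two estimates gives $W<\pi m$.

### Step 2. A minimizer has no other collision

Let $y$ be a minimizer. By Step 1 and (3), its image $u$ minimizes
$$\bar A(u)=\int_0^1\Big(\frac{|\dot u|^2}{8|u|}+U\Big)dt$$
among $H^1$ paths in $\mathbb R^3\setminus\{0\}$ joining the two boundary rays. In these coordinates,
$$U=\sum_e m_e\,D_e^{-1/2},\qquad D_e=|u|-e\cdot u .$$
The sum runs over the following unit vectors:

- the poles $e=(\pm1,0)$, for which $m_e=\sqrt2\,c$ and $D_e$ is $2|w|^2$ or $2|z|^2$;
- the points $e=(0,\eta)$, for which $m_e=1$ and $D_e=|z-\eta w|^2$.

The two mirrors $u_1=0$ and $u_3=0$ have three properties:

- reflection in either mirror preserves the Lagrangian;
- each $e$ lies in one of the mirrors;
- both boundary rays lie in the quadrant $u_1,u_3\ge0$, because $p\le n/2$.

Suppose a collision occurs at time $t_0$. Then $u(t_0)$ is a positive multiple of exactly one $e$, and in particular $0<t_0<1$. Choose $j\in\{1,3\}$ with $e_j=0$. Let $\phi$ be a smooth function with $\phi(t_0)=1$, supported in a small neighbourhood of $t_0$. Define $u^\varepsilon$ by replacing
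$$u_j\quad\text{with}\quad v=\sqrt{u_j^2+\varepsilon\phi^2}\tag{5}$$
on all of $[0,1]$. The endpoints do not change. Outside the support of $\phi$, neither does the value of the Lagrangian. Inside the support, we estimate three contributions as $\varepsilon\downarrow0$.

*Kinetic term.* We have $\dot v^2\le\dot u_j^2+\varepsilon\dot\phi^2$ and $|u^\varepsilon|\ge|u|$. So the kinetic integral increases by at most $O(\varepsilon)$.

*Regular part of the potential.* The function $U_0=U-m_eD_e^{-1/2}$ is smooth near $u(t_0)$ and even in $u_j$. Hence $|\partial_jU_0|\le C|u_j|$ there, and $U_0$ changes by $O(v^2-u_j^2)=O(\varepsilon)$.

*Singular part.* Since $e_j=0$, the quantity $D=D_e(u)$ increases to
$$D^\varepsilon=D+\sqrt{|u|^2+\varepsilon\phi^2}-|u|.$$

Minimality therefore forces $\int\big(D^{-1/2}-(D^\varepsilon)^{-1/2}\big)dt\le C\varepsilon$. The integrand is nonnegative, and $D>0$ almost everywhere because the action is finite. Divide by $\varepsilon$ and apply Fatou's lemma:
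$$\int_0^1\frac{\phi^2}{4|u|\,D^{3/2}}\,dt\le C.$$
But $\sqrt D$ is the modulus of a linear function of $y\in H^1$, and it vanishes at $t_0$. Hence $D\le C|t-t_0|$, and the integral diverges. This contradiction excludes collisions.

Consequently $y$ solves the Euler–Lagrange equations of $A$, which are Newton's equations for (1). It also satisfies the natural boundary conditions
$$\dot z(0)=-\dot w(0),\qquad \dot z(1)=-\omega^p\dot w(1).$$
These say that its extension by (2) is $C^1$. The extension is therefore a smooth periodic solution.

### Step 3. A minimizer meets neither mirror for $0<t<1$

Let $j\in\{1,3\}$ and take $\varepsilon=0$ in (5), that is, replace $u_j$ with $|u_j|$. The folded path is again a collision-free minimizer of $\bar A$. It is therefore a smooth solution of the Euler–Lagrange equations of $\bar A$.

If $|u_j|$ vanishes at an interior time, so does its derivative. The folded path and its mirror image then have the same position and velocity at that time. By uniqueness for ODEs they coincide, so $u_j\equiv0$.

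This is impossible. The ratio $q=z/w$ runs from $1$ to $\omega^p\neq1$, and by Step 2 it avoids $0$, $\infty$ and every $\eta$.

- If $u_1\equiv0$, then $q$ stays on the unit circle and must meet $\zeta$ or $\zeta^{-1}$.
- If $u_3\equiv0$, then $q$ stays real, hence positive, and cannot reach $\omega^p$.

### Step 4. Conclusion

By Step 3, both $|q|-1$ and $\operatorname{Im}q$ have constant nonzero sign on $(0,1)$. Thus $q$ goes from $1$ to $\omega^p$ within the upper or the lower half-plane. Its argument changes by $2\pi a/n$ with $a=\pm p$. The minus sign can occur only when $2p=n$.

By (2),
$$q(2-t)=\omega^{2p}/q(t),\qquad w(2)=\omega^{-p}w(0).$$
So on $(1,2)$ the sign of $|q|-1$ is reversed, and the argument changes by $2\pi a/n$ again. The Proposition shows that $Y_{n,p}$ is pseudo-Anosov with stretch factor $\mathfrak s_{2p}^{\,2}$.

The braid over $[0,T]$ is the $(n/d)$-th power of the braid over $[0,2]$. Hence $X_{n,p}$ is pseudo-Anosov with stretch factor $\mathfrak s_{2p}^{\,2n/d}$.

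Finally, $|q|-1$ changes sign exactly at the integers, so every period is an even integer $2k$. By (2), $\omega^{pk}=1$, so $n/d$ divides $k$. Thus $T$ is the minimal period. ∎

## 4. A by-product: the braid types are distinct

For fixed $n$, different values of $p$ can give the same stretch factor [KKS, §4]. The authors conjectured that the braid types always differ.

**Corollary.** *For fixed $n$, the braid types $X_{n,p}$ with $1\le p\le n/2$ are pairwise distinct.*

**Proof.** For a pure braid, let $\delta$ be the largest minus the smallest of the winding numbers of $x_j-x_k$ about $0$, over all $j\ne k$. Conjugation permutes these numbers, and a full twist shifts them all equally. So $\delta$ is an invariant of the braid type.

Dividing our solution by $w$ also shifts all the winding numbers equally. After this division, the winding number over $[0,T]$ is $0$ for two odd bodies and $2a/d$ for two even bodies. For a mixed pair, it is the winding number of $q$ about some $\eta$.

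Keeping $|q|$ fixed, deform $\arg q$ linearly to $2\pi at/n$. This homotopy avoids $\eta$, because $|q|=1$ only at integer times, when nothing moves. The new loop crosses the ray through $\eta$ exactly $2p/d$ times, always in the same direction. Its winding number about $\eta$ is the signed count of the crossings with $|q|>1$, so it lies between $0$ and $2a/d$.

Therefore $\delta(X_{n,p})=2p/d$. Writing $\lambda$ for the stretch factor and using $\log\mathfrak s_{2p}=\operatorname{arsinh}p$, we get
$$\frac{\log\lambda(X_{n,p})}{\delta(X_{n,p})}=n\,\frac{\operatorname{arsinh}p}{p}.$$
The right side is strictly decreasing in $p$, since $\operatorname{arsinh}$ is strictly concave on $[0,\infty)$ and vanishes at $0$. So the braid type determines $p$. ∎

## References

[C] K.-C. Chen, Action-minimizing orbits in the parallelogram four-body problem with equal masses, *Arch. Ration. Mech. Anal.* 158 (2001), 293–318.

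[CM] A. Chenciner and R. Montgomery, A remarkable periodic solution of the three-body problem in the case of equal masses, *Ann. of Math.* 152 (2000), 881–901.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[FT] D. L. Ferrario and S. Terracini, On the existence of collisionless equivariant minimizers for the classical $n$-body problem, *Invent. Math.* 155 (2004), 305–362.

[FiT] M. D. Finn and J.-L. Thiffeault, Topological optimization of rod-stirring devices, *SIAM Rev.* 53 (2011), 723–743; arXiv:1004.0639.

[G] W. B. Gordon, A minimizing property of Keplerian orbits, *Amer. J. Math.* 99 (1977), 961–971.

[KKS] Y. Kajihara, E. Kin and M. Shibayama, Braids, metallic ratios and periodic solutions of the $2n$-body problem, *Topology Appl.* (2023); arXiv:2204.01420.

[S] M. Shibayama, Multiple symmetric periodic solutions to the $2n$-body problem with equal masses, *Nonlinearity* 19 (2006), 2441–2453.

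[T] W. P. Thurston, On the geometry and dynamics of diffeomorphisms of surfaces, *Bull. Amer. Math. Soc.* 19 (1988), 417–431.
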